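# Resonances in a box: a short proof by ordinary differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagedorn and Meller proved that one-dimensional semiclassical shape resonances are exponentially close to eigenvalues in a box, and they bounded the gaps at the avoided crossings. We give a short, self-contained proof of both theorems. It rests on the monotonicity of $\operatorname{Re}(\bar u\,hu')$ in a barrier. No Krein formula, Feshbach reduction, level-spacing estimate or WKB approximation is needed.

## 1. Introduction

The box method [MCD] finds resonances by confining a Schrödinger operator to $(-\ell,\ell)$ and varying $\ell$. Resonances appear as nearly constant eigenvalues, interrupted by avoided crossings. Hagedorn and Meller [HM, Theorems 2 and 3] justified this picture for shape resonances.

**Previous proofs.** The result on the whole line is due to Combes, Duclos, Klein and Seiler [CDKS]. Other treatments of shape resonances, in any dimension and under their own hypotheses, include [HSj, HS, NSZ]. For the statements about the box, the only proof I know is that of [HM]. It uses Krein's formula, perturbation theory for the resolvent of a resolvent, and a Feshbach reduction. It also imports four substantial results: the resolvent and trace estimates of [CDKS], Agmon's decay estimates, a polynomial lower bound on the level spacing in the well, and Olver's turning-point asymptotics.

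**What is new.** We prove both theorems using none of these. The proof has three ingredients.

1. A barrier almost erases the boundary condition behind it. This reduces the eigenvalue problem to a scalar equation (§§3–4).
2. With an explicit multiplier, the whole complex-scaled exterior behaves like a barrier (§5).
3. In a barrier, Dirichlet and Neumann conditions give almost the same eigenvalues. The statements about the real box then follow by counting (§6).

The gap theorem comes out under a weaker hypothesis than in [HM].

**Borrowed ideas.** ODE methods for shape resonances go back to [AH, AS]. Invariant cones, Wronskians and Prüfer angles are combined in a similar way in [DG], for a different problem. Turning the virial condition into positivity comes from [BCD], and the use of Lagrange's series from [CDKS]. The compactness argument in §5 is in the spirit of [VH]. Cutting at the middle of the barrier and retuning $\ell$ is an idea of [HM].

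## 2. Statements

Write $h=\hbar$ and $P=-h^2\partial_x^2+V$, and put the bottom of the well at energy $0$.

**(H1)** $V\in C^1(\mathbb R)$ is real and bounded, and $\limsup_{|x|\to\infty}V<0$. There is a single well: for some $a_-<x_0<a_+$,
$$B:=\{V>0\}=(a_-,x_0)\cup(x_0,a_+).$$

Fix cuts $\omega_-\in(a_-,x_0)$ and $\omega_+\in(x_0,a_+)$ with $\omega_-<0<\omega_+$. Put $\Omega_i=(\omega_-,\omega_+)$ and $\Omega_e=\mathbb R\setminus\overline{\Omega_i}$. For $x\in\Omega_e$, let $\omega$ be the nearer cut.

**(H2)** For some $S>0$, we have $\frac{x-\omega}{x}(2V+xV')<-S$ on $\Omega_e\setminus B$.

**(H3)** For real $\theta$, let $V_\theta=V$ on $\Omega_i$ and $V_\theta(x)=V(\omega+e^\theta(x-\omega))$ on $\Omega_e$. These multiplication operators continue analytically, as bounded operators, to a strip $|\operatorname{Im}\theta|<\beta$.

**(H4′)** $V<0$ outside $[a_-,a_+]$, and $V'\in L^1(\mathbb R)$.

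Hypothesis (H4) of [HM], which asks for $V\in C^3$ and power decay of $V'$ and $V''$, implies (H4′).

Let $P_\theta=P$ on $\Omega_i$ and $P_\theta=-e^{-2\theta}h^2\partial_x^2+V_\theta$ on $\Omega_e$. For $\max|\omega_\pm|<\ell\le\infty$, let $H_\theta(\ell)$ be $P_\theta$ acting on piecewise $H^2$ functions on $(-\ell,\ell)$ that vanish at $\pm\ell$ and satisfy
$$u_e=e^{\theta/2}u_i,\qquad u_e'=e^{3\theta/2}u_i'\qquad\text{at }\omega_\pm. \tag{1}$$
The subscripts denote exterior and interior limits. Thus $H(\ell):=H_0(\ell)$ is the ordinary Dirichlet box.

Let $H^i$, $H^e_-(\ell)$ and $H^e_+(\ell)$ be the Dirichlet realizations of $P$ on $\Omega_i$, $(-\ell,\omega_-)$ and $(\omega_+,\ell)$. Let $H^d(\ell)$ be their direct sum. Write $\lambda_k(I)$ for the $k$-th Dirichlet eigenvalue of $P$ on an interval $I$. Fix $n$ and set $\lambda=\lambda_n(\Omega_i)$; this is $E^d$ in [HM].

The Agmon distance is $d(x,y)=|\int_x^y\sqrt{\max(V,0)}|$. Put
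$$d_\omega=\min_\pm d(x_0,\omega_\pm),\qquad d^\pm=d(x_0,a_\pm),\qquad d^\star=\min_\pm d^\pm .$$

We write $X\lesssim Y$ if, for every $\varepsilon>0$, we have $X\le e^{\varepsilon/h}Y$ for all small $h$. All such bounds are uniform in $\ell$, the energy and the solution considered.

**Theorem A** ([HM, Theorem 2]). *Assume (H1)–(H3). Fix $\vartheta\in(0,1)$, and fix $\theta=ib$ with $b>0$ small. The following hold for small $h$, uniformly in $\ell$.*

*(i) $H_\theta(\infty)$ has an algebraically simple eigenvalue $E_\infty$ of the form*
$$\lambda+\sum_{k\ge1}\frac{t^k\sigma_k}{k!},\qquad t=o(e^{-2\vartheta d_\omega/h}),\quad \sigma_k=o(1). \tag{2}$$

*(ii) $H_\theta(\ell)$ has such an eigenvalue $E_\ell$. As $\ell\to\infty$, we have $E_\ell\to E_\infty$, and $E_\infty$ is stable in the sense of Kato.*

*(iii) Fix $c,N>0$. If $\ell<\infty$ and $\operatorname{dist}(\lambda,\sigma(H^d(\ell))\setminus\{\lambda\})\ge ch^N$, then $H(\ell)$ has a real eigenvalue of the form (2).*

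*The hypotheses persist when the cuts are moved towards $a_\pm$. For cuts close enough to $a_\pm$, depending on $\vartheta$, one may replace $d_\omega$ by $d^\star$ in (2).*

The last sentence is the meaning given to $d^\star$ in Remark (a) after [HM, Theorem 2].

To define stability, let $T_\ell$ be the direct sum of $H_\theta(\ell)$ and the Dirichlet realization of $P_\theta$ on $\{|x|>\ell\}$. Put $T_\infty=H_\theta(\infty)$. Stability [K, VIII.1.4] means two things:

- For each $z\ne E_\infty$ near $E_\infty$, the resolvent $(T_\ell-z)^{-1}$ exists for large $\ell$ and converges strongly to $(T_\infty-z)^{-1}$.
- For large $\ell$, the Riesz projections of $T_\ell$ and $T_\infty$ for a small circle about $E_\infty$ have equal rank.

**Theorem B** ([HM, Theorem 3]). *Assume (H1) and (H4′), and fix $c,N>0$ and $\alpha\in\{-,+\}$. Suppose that*
$$\lambda\in\sigma(H^e_\alpha(\ell_0)),\qquad \operatorname{dist}(\lambda,\sigma(H^e_{-\alpha}(\ell_0)))\ge ch^N .$$
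*For small $h$ there is an interval $\mathcal V$ about $\ell_0$ on which $H(\ell)$ has two eigenvalues $E_-<E_+$ exponentially close to $\lambda$, and*
$$\min_{\ell\in\mathcal V}(E_+-E_-)\lesssim e^{-d^\alpha/h}.$$

In [HM] this minimum $\gamma$ is written as $|\sum_k(t_1+t_2)^k\sigma_k/k!|$, with $\sigma_k=o(1)$ and $t_1=t_2=o(e^{-\vartheta d^\alpha/h})$ for every $\vartheta<1$. Our bound gives that form: take $t_1=t_2=\gamma/(2h)$, $\sigma_1=h$, and all other $\sigma_k=0$. In the same way, $|E-\lambda|\lesssim e^{-2d_\omega/h}$ implies that $E$ has the form (2). For Theorem A we also obtain an explicit Lagrange series.

**Conventions.** Enlarging $N$, we replace $ch^N$ by $h^N$ with $N\ge2$. From now on $c$ and $C$ are generic positive constants. By min–max,
$$0<\lambda\le\max_{|x-x_0|\le\delta}V+\Big(\frac{n\pi h}{2\delta}\Big)^2$$
for every small $\delta$. Hence $\eta:=2(\lambda+h)\to0$.

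## 3. The barrier inequality

All energies $z$ below satisfy $\operatorname{Re}z\le\eta$ and $|z|\le\|V\|_\infty+1$. Put $K=2\|V\|_\infty+1$ and
$$\langle u\rangle=(|u|^2+|hu'|^2)^{1/2},\qquad J_u=\operatorname{Re}(\bar u\,hu'),\qquad [u,v]=h(uv'-u'v).$$
A solution of $Pu=zu$ satisfies
$$\langle u\rangle(x)\le e^{K|x-y|/h}\langle u\rangle(y), \tag{3}$$
$$\int_I|u|^2\ge ch\,\langle u\rangle(x)^2\qquad\text{if } I\ni x\text{ is an interval of length }h. \tag{4}$$
The first is Gronwall's inequality. For the second, rescale $I$ to length one. The equation then bounds the $H^2$ norm, and hence the $C^1$ norm, by the $L^2$ norm.

**Lemma 1.** *Fix $[p,q]\subset B$, and let $Pu=zu$. For small $h$, $J_u$ is nondecreasing on $[p,q]$. Moreover,*
$$J_u(q)\le0\implies\langle u\rangle(p)\gtrsim e^{d(p,q)/h}\langle u\rangle(q),$$
$$J_u(p)\ge0\implies\langle u\rangle(q)\gtrsim e^{d(p,q)/h}\langle u\rangle(p).$$

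*Proof.* With $\kappa=\sqrt{V-\eta}$,
$$hJ_u'=|hu'|^2+(V-\operatorname{Re}z)|u|^2\ge\max\{c\langle u\rangle^2,\ 2\kappa|J_u|\}.$$
Suppose $J_u(q)\le0$. The first lower bound and (3) give $-J_u(q-h)\ge c\langle u\rangle(q)^2$. The second then gives
$$\langle u\rangle(p)^2\ge-J_u(p)\ge c\exp\Big(\frac2h\int_p^{q-h}\kappa\Big)\langle u\rangle(q)^2 .$$
The integral tends to $d(p,q)$. The other case follows by reflection. ∎

## 4. The well

**Proposition 2.** *Fix $M\ge1$ and $\vartheta\in(0,1)$. Let $f_\pm(\cdot,z)$ be nonzero solutions of $Pf=zf$ on $\overline{\Omega_i}$, holomorphic for $|z-\lambda|\le h^M$, with*
$$J_{f_+}(\omega_+)\le0\le J_{f_-}(\omega_-). \tag{5}$$
*For small $h$, the Wronskian $W(z)=[f_-,f_+]$ has exactly one zero in a disc $\Delta=\{|z-\lambda|\le\rho\}$. This zero is simple, lies in the interior of $\Delta$, and has the form (2). The radius $\rho$ and the threshold for $h$ do not depend on $f_\pm$.*

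*Proof.* Fix $\delta>0$ with $p_\pm:=x_0\pm\delta\in\Omega_i$ and $4K\delta<(1-\vartheta)d_\omega$. Put
$$L=e^{K\delta/h},\qquad \rho=L^{-3},\qquad t=L^8e^{-2d_\omega/h}=o(e^{-2\vartheta d_\omega/h}).$$
Let $u_\pm$ be the solutions with data $(u,hu')=(0,1)$ at $\omega_\pm$. We compare $W$ with $W_0=[u_-,u_+]$.

*Normalization.* Let $w$ be $u_\pm$ or $f_\pm$. By Lemma 1, $\pm J_w(p_\pm)\le0$. So at $p_\pm$, the number $|w\mp hw'|^2=\langle w\rangle^2\mp2J_w$ lies between $\langle w\rangle^2$ and $2\langle w\rangle^2$. Dividing $w$ by a nonvanishing holomorphic function of $z$, we may assume
$$(w\mp hw')(p_\pm)=1,\qquad\text{so that}\qquad \tfrac12\le\langle w\rangle(p_\pm)^2\le1 .$$

*Comparison.* Since $d(x_0,p_\pm)\le K\delta$, Lemma 1 gives $\langle w\rangle(\omega_\pm)\lesssim Le^{-d_\omega/h}$. Evaluate the constant $[u_\pm,f_\pm]$ first at $p_\pm$, using the normalization, and then at $\omega_\pm$:
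$$\langle f_\pm-u_\pm\rangle(p_\pm)=\sqrt2\,\big|[u_\pm,f_\pm]\big|\lesssim L^2e^{-2d_\omega/h}.$$
Evaluating $W$ and $W_0$ at $x_0$ and using (3), we get
$$|W_0|\le L^2,\qquad |W-W_0|\lesssim L^4e^{-2d_\omega/h}. \tag{6}$$

*The zero of $W_0$.* At $z=\lambda$ the functions $u_\pm$ are real and proportional, so $W_0(\lambda)=0$. We have $W_0(z)=h\,u_-(\omega_+,z)\,u_+'(\omega_+,z)$, and Green's formula gives
$$h\,u_-(\omega_+,z)\,u_+'(\omega_+,\lambda)=\frac{z-\lambda}{h}\int_{\Omega_i}u_-(x,z)\,u_+(x,\lambda)\,dx .$$
Hence $|W_0'(\lambda)|=h^{-1}\|u_-\|\,\|u_+\|\ge c$, by (4).

The function $W_1=W_0/(z-\lambda)$ is bounded by $L^2h^{-M}$ for $|z-\lambda|\le h^M$. By Schwarz's lemma, $|W_1-W_1(\lambda)|\le2L^2h^{-2M}\rho\to0$ on $\Delta$. Thus $|W_1|\ge c$ on $\Delta$.

*Conclusion.* On $\Delta$, write $W=W_1\cdot(z-\lambda-g)$ with $g=(W_0-W)/W_1$. By (6), $|g|\le\rho t<\rho$. By the theorems of Rouché and Lagrange [WW, §7.32], the equation $z=\lambda+g(z)$ therefore has exactly one root in $\Delta$, counted with multiplicity. It equals
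$$\lambda+\sum_{k\ge1}\frac{t^k\sigma_k}{k!},\qquad \sigma_k=\partial_z^{k-1}(g/t)^k\big|_{z=\lambda}.$$
Cauchy's estimate gives $|\sigma_k|\le(k-1)!\,\rho=o(1)$. ∎

## 5. Proof of Theorem A (i) and (ii)

### The scaled exterior is a barrier

Multiplications by bounded continuous functions form a closed space of operators. It contains $V_\theta$ for real $\theta$, and hence for all $\theta$ by the identity theorem. So $V_\theta$ is holomorphic in the supremum norm. For $\theta=ib$ we get, uniformly on $\Omega_e$,
$$Q:=e^{2\theta}V_\theta=V+ibG+O(b^2),\qquad G=2V+(x-\omega)V'\in L^\infty .$$
On $\Omega_e\setminus B$ we have $V\le0$ and $0<(x-\omega)/x<1$, so (H2) gives $G<-S$ there. We can therefore choose $\chi\in C_c^\infty((a_-,a_+);[0,1])$ equal to $1$ on $\overline{\Omega_i}\cup\{G\ge-S\}$. Define
$$\mu=\chi e^{-ib}+(1-\chi)(i+b^2)\ \text{ on }\Omega_e,\qquad \mu=1\ \text{ on }\Omega_i .$$
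For small $b$, we have on $\Omega_e$:

- where $\chi>0$, $\operatorname{Re}(e^{-ib}Q)=V+O(b)\ge c$;
- where $\chi<1$, $\operatorname{Re}((i+b^2)Q)=-bG+O(b^2)\ge bS/2$.

Fix such a $b$. Then $\operatorname{Re}\mu\ge c$ and $\operatorname{Re}(\mu Q)\ge c$ on $\Omega_e$.

Put $\tilde J_u=\operatorname{Re}(\mu\bar u\,hu')$. It equals $J_u$ on $\Omega_i$. If $u$ satisfies (1), it is continuous at $\omega_\pm$, because $\bar u_eu_e'=e^{ib}\bar u_iu_i'$. Let $|z|\le\eta$ and $v=(P_\theta-z)u$. On $\Omega_e$, for small $h$,
$$
\begin{aligned}
h\tilde J_u'&=\operatorname{Re}\mu\,|hu'|^2+\operatorname{Re}(\mu Q)|u|^2+O(\eta)\langle u\rangle^2+O(|u||v|)\\
&\ge c\langle u\rangle^2-C|v|^2 .
\end{aligned}\tag{7}
$$
On $\Omega_i$ we have $h\tilde J_u'\ge-C|u|^2-|v|^2$. Integrating over $\mathbb R$ gives, for every $\ell\le\infty$ and every $u$ in the domain of $T_\ell$,
$$\|u\|\le C\|(T_\ell-z)u\|+C\|u\|_{L^2(\Omega_i)}. \tag{8}$$

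Integrating (7) alone shows that the Dirichlet realization of $P_\theta-z$ on any interval in $\Omega_e$ is bounded below in norm. Its adjoint is its complex conjugate, so it is invertible. The adjoint of $T_\ell-z$ is also its complex conjugate, since (1) makes the boundary terms in Green's formula cancel. So $T_\ell-z$ too is invertible whenever it is bounded below.

### The eigenvalue

Let $\psi$ be a cutoff with compact support in $(-\ell,\ell)$ and $\psi(\omega_\pm)=1$. On $(\omega_+,\ell)$, let $R(z)$ be the Dirichlet resolvent just obtained, and put
$$f_+=\psi-R(z)(P_\theta-z)\psi .$$
This is the unique $H^2$ solution of $P_\theta f=zf$ there that equals $1$ at $\omega_+$ and vanishes at $\ell$. It is holomorphic in $z$. Continue it to the left as a solution, using (1). Define $f_-$ symmetrically.

By (7), $\tilde J_{f_+}$ increases on $(\omega_+,\ell)$, and it tends to $0$ at $\ell$. Hence $J_{f_+}(\omega_+)\le0$, and likewise $J_{f_-}(\omega_-)\ge0$. This is (5). The eigenvalues of $H_\theta(\ell)$ in $\Delta$ are exactly the zeros of $W$. So Proposition 2, with $M=1$, gives a unique eigenvalue $E_\ell\in\Delta$, of the form (2), for every $\ell\le\infty$.

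### Stability

Now fix $h$.

**Claim.** *Let $\ell_k\to\infty$, where $\ell_k=\infty$ is allowed, and let $z_k\to z$ in $\Delta$. Suppose that $u_k$ is bounded in $L^2$ and $(T_{\ell_k}-z_k)u_k\to v$ in $L^2$. Then a subsequence of $u_k$ converges in $L^2$ to a solution of $(T_\infty-z)u=v$.*

*Proof.* By the equation, the piecewise second derivatives $u_k''$ are bounded in $L^2$. So a subsequence converges, weakly in $H^2$ and strongly in $C^1$, on each bounded interval in $\Omega_i$ or $\Omega_e$. The limit $u$ has $u,u''\in L^2$, satisfies (1), and solves $(T_\infty-z)u=v$.

Take $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $w_k=u_k-\zeta(x/\ell_k)u$. Then $(T_{\ell_k}-z_k)w_k\to0$, and $w_k\to0$ in $L^2(\Omega_i)$. By (8), $w_k\to0$ in $L^2(\mathbb R)$. ∎

Applied to normalized eigenfunctions, the Claim shows that every limit point of $E_\ell$ is an eigenvalue of $T_\infty$ in $\Delta$. Hence $E_\ell\to E_\infty$.

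Let $z\in\Delta\setminus\{E_\infty\}$. Then $T_\ell-z$ is bounded below, uniformly for large $\ell\le\infty$, since otherwise the Claim would make $z$ an eigenvalue of $T_\infty$. So the resolvents exist and are uniformly bounded. The Claim, applied to $u_k=(T_{\ell_k}-z)^{-1}v$, shows that they converge strongly.

Finally, by variation of constants, $(H_\theta(\ell)-z)^{-1}$ acts on compactly supported functions by the kernel
$$-\frac{f_-(\min(x,y),z)\,f_+(\max(x,y),z)}{h\,W(z)} .$$
At $z=E_\ell$ the zero of $W$ is simple and $f_\pm$ are proportional. So the residue, and hence the Riesz projection, has rank one for every $\ell\le\infty$. The other summand of $T_\ell$ has no spectrum in $\Delta$. This proves (i) and (ii). ∎

### Moving the cuts outwards

On $\Omega_e\setminus B$, the factor $(x-\omega)/x$ lies between positive constants for any choice of cuts. So (H2) does not depend on that choice.

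By the identity theorem, (H3) says that $V$ extends holomorphically to the sectors $|\arg(\pm(x-\omega_\pm))|<\beta$, boundedly on every narrower sector. The extension is given by $V(\omega_\pm\pm e^\theta)=V_\theta(\omega_\pm\pm1)$. Moving a vertex outwards shrinks its sector, so (H3) persists.

Given $\vartheta$, choose cuts with $d_\omega>\vartheta d^\star$, and use (2) with $\vartheta d^\star/d_\omega$ in place of $\vartheta$. This gives the last assertion of Theorem A.

## 6. The real box

We use two textbook tools.

*Bracketing* [RS, XIII.15]. A Dirichlet cut at an interior point can only raise the $k$-th eigenvalue. A Neumann cut can only lower it.

*The Prüfer angle* [CL, Chapter 8]. Let $u$ be a real solution of $Pu=Eu$ on $(p,y)$, and write $(u,hu')=\langle u\rangle(\sin\varphi,\cos\varphi)$. Take $\varphi(p)=0$ for a Dirichlet condition at $p$, or $\varphi(p)=\pi/2$ for a Neumann condition. The $k$-th eigenvalue is then determined by $\varphi(y)=k\pi$ for a Dirichlet condition at $y$, and by $\varphi(y)=(k-\frac12)\pi$ for a Neumann condition.

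Differentiating the equation in $E$ gives $[\partial_Eu,u]'=u^2/h$. Also $h\varphi'=1$ at zeros of $u$. Hence
$$\partial_E\varphi(y)=\frac{\|u\|^2}{h\,\langle u\rangle(y)^2},\qquad \partial_y\lambda_k(p,y)=-\frac{\langle u\rangle(y)^2}{\|u\|^2}. \tag{9}$$
The norms are in $L^2(p,y)$, and in the second formula $u$ is the eigenfunction.

**Lemma 3.** *Fix $y\in B$. Let $I$ be any bounded interval with endpoint $y$, with a Dirichlet or Neumann condition at its other end. Let $r$ be the Agmon distance from $y$ to the first zero of $V$ in the direction of $I$. Let $E^N\le E^D$ be the $k$-th eigenvalues for the Neumann and Dirichlet conditions at $y$. If $E^N\le\eta/2$, then $E^D-E^N\lesssim e^{-2r/h}$, uniformly in $I$ and $k$.*

*Proof.* Say $y$ is the right endpoint. Fix $q<y$ with $[q,y]\subset B$. Since $\inf_IV\le E^N\le\eta/2$, the interval $I$ contains $q$ for small $h$.

For $E^N\le E\le\min(E^D,\eta)$ we have $\varphi(y)\in[(k-\frac12)\pi,k\pi]$, so $J_u(y)\le0$. Lemma 1, (4) and (9) give $\partial_E\varphi(y)\gtrsim e^{2d(q,y)/h}$. As $q$ is arbitrary, $\partial_E\varphi(y)\gtrsim e^{2r/h}$.

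The angle increases by at most $\pi/2$, so $\min(E^D,\eta)-E^N\lesssim e^{-2r/h}$. Since $\eta-E^N\ge h$, the minimum is $E^D$. ∎

**Corollary 4.**

*(a) If $\lambda_k(I)\le\eta/2$, a Dirichlet cut at a fixed point $y\in B\cap I$ raises this eigenvalue by an amount $\lesssim e^{-2d(y,\partial B)/h}$.*

*(b) Move an endpoint of $I$ between two fixed points in one component of $B$. If $\lambda_k(I)\le\eta/2$ before or after the move, it changes by an exponentially small amount.*

*Proof.* (a) After a Neumann cut at $y$, the lowest $k$ eigenvalues are at most $\lambda_k(I)$. Apply Lemma 3 to each of them.

(b) Apply (a) to the longer interval. The piece that is cut off has spectrum in $[c,\infty)$. ∎

### Proof of Theorem A (iii)

Let $H^N$ be $H^d(\ell)$ with Neumann conditions at $\omega_\pm$, and let $\nu\le\lambda$ be its $n$-th interior eigenvalue. Two applications of Lemma 3 give $\lambda-\nu\lesssim e^{-2d_\omega/h}$.

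Let $m$ be the number of exterior eigenvalues of $H^d(\ell)$ that are at most $\lambda$. There are none in $(\lambda,\lambda+h^N)$. So by Lemma 3, at most $m$ exterior eigenvalues of $H^N$ are at most $\lambda$.

Thus $H^N$ has at most $m+n-1$ eigenvalues below $\nu$, while $H^d(\ell)$ has $m+n$ eigenvalues that are at most $\lambda$. Bracketing gives
$$\nu\le\lambda_{m+n}(-\ell,\ell)\le\lambda .$$
This eigenvalue therefore has the form (2). ∎

**Remark.** If $\lambda$ is not an exterior eigenvalue, which is the case treated in [HM], Proposition 2 also gives the Lagrange series. Take $M=N+1$, and let $f_\pm$ have data $(0,1)$ at $\pm\ell$. We only have to check (5).

Fix $q\in(\omega_+,a_+)$ and suppose $J_{f_+}(\omega_+)>0$. Then Lemma 1 and (4) give $\ell>q$ and
$$\|f_+\|_{L^2(\omega_+,\ell)}\ge e^{c/h}|f_+(\omega_+)|>0 .$$
On the other hand, take a fixed cutoff $\psi$ with $\psi(\omega_+)=1$ that vanishes beyond $q$. Then
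$$f_+=f_+(\omega_+)\big(\psi-(H^e_+(\ell)-z)^{-1}(P-z)\psi\big),$$
which has norm at most $Ch^{-N}|f_+(\omega_+)|$. This is a contradiction. The same argument applies to $f_-$.

### The speed of the exterior eigenvalues

**Lemma 5.** *Assume (H4′) and fix $y\in(x_0,a_+)$. Whenever $|\lambda_j(y,\ell)|\le\eta$,*
$$1\lesssim-\ell\,\partial_\ell\lambda_j(y,\ell)\lesssim1 .$$
*The same holds for $\lambda_j(-\ell,y)$ if $y\in(a_-,x_0)$.*

*Proof.* Let $E$ be the eigenvalue and $u$ its real eigenfunction. Fix a small $\delta>0$. Since $E\le\eta$, we have $\ell>a_+-\delta/2$ for small $h$.

On $[a_++\delta,\infty)$ we have $E-V\ge c_\delta>0$. There the energy $(hu')^2+(E-V)u^2$ is comparable to $\langle u\rangle^2$, and its derivative is $-V'u^2$. So its logarithm varies by at most $\|V'\|_{L^1}/c_\delta$. Together with (3), this gives
$$\Lambda^{-1}\le\frac{\langle u\rangle(x)^2}{\langle u\rangle(\ell)^2}\le\Lambda\quad\text{on }[a_+-\delta,\ell],\qquad \Lambda=C_\delta e^{4K\delta/h}.$$

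On $[y,a_+-\delta]$, the function $u^2$ increases, because $h(u^2)'=2J_u\ge0$ by Lemma 1. The interval $[a_+-\delta,\ell]$ contains at least $c_\delta\ell/h$ disjoint intervals of length $h$, and (4) applies to each. Therefore
$$c_\delta\Lambda^{-1}\ell\le\frac{\|u\|^2}{\langle u\rangle(\ell)^2}\le C\Lambda\ell .$$
Since $\delta$ is arbitrary, (9) gives the result. ∎

### Proof of Theorem B

By symmetry take $\alpha=+$, and write $\lambda=\lambda_j(\omega_+,\ell_0)$. Since $\lambda\to0$, we have $\ell_0\ge a_+-o(1)$. Fix $p\in(\omega_-,x_0)$, and let $y$ be the midpoint of the right barrier:
$$d(x_0,y)=d(y,a_+)=d^+/2 .$$

*Move the cuts to $p$ and $y$.* By Corollary 4(b), both $\lambda_n(p,y)$ and $\lambda_j(y,\ell_0)$ are exponentially close to $\lambda$. For the same reason, the eigenvalues on $(-\ell_0,p)$ are at least $h^N/2$ away from $\lambda$. Fix $\varepsilon>0$ so small that these exponentially small errors, and those of Corollary 4(a) at $p$ and $y$, are at most $e^{-3\varepsilon/h}$. Put
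$$\mathcal V=\{\ell:\ |\log(\ell/\ell_0)|\le e^{-2\varepsilon/h}\}.$$

*Find an exact crossing.* Consider an eigenvalue on $(-\ell,p)$ or $(y,\ell)$ that comes within $h$ of $\lambda$ somewhere on $\mathcal V$. By Lemma 5, it stays in $[-\eta,\eta]$ and varies by at most $e^{-\varepsilon/h}$ on $\mathcal V$. So the eigenvalues on $(-\ell,p)$ stay $h^N/4$ away from $\lambda$, and the number $m$ of them below $\lambda$ is constant. Put
$$k=m+n,\qquad X(\ell)=\lambda_k(-\ell,y),\qquad Y(\ell)=\lambda_j(y,\ell).$$
A Dirichlet cut at $p$ turns $X$ into $\lambda_n(p,y)$. Hence, on $\mathcal V$,
$$|X-\lambda|\le2e^{-3\varepsilon/h},\qquad |Y-\lambda|\le2e^{-\varepsilon/h}.$$
By Lemma 5, at the two ends of $\mathcal V$ the difference $Y-Y(\ell_0)$ has opposite signs and modulus $\gtrsim e^{-2\varepsilon/h}$. Since $|X-Y(\ell_0)|\le3e^{-3\varepsilon/h}$ on $\mathcal V$, there is $\ell_1\in\mathcal V$ with $X(\ell_1)=Y(\ell_1)$.

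*Remove the cut at $y$.* Let $E_-<E_+$ be the eigenvalues of $H(\ell)$ with indices $k+j-1$ and $k+j$. After a Dirichlet cut at $y$, at most $k+j-2$ eigenvalues lie below $\min(X,Y)$, and at least $k+j$ are at most $\max(X,Y)$. Corollary 4(a) therefore gives
$$\min(X,Y)-\tau\le E_-<E_+\le\max(X,Y),\qquad \tau\lesssim e^{-d^+/h}.$$
So $E_\pm$ are exponentially close to $\lambda$ throughout $\mathcal V$, and $E_+-E_-\le\tau$ at $\ell_1$. ∎

## 7. Two conventions taken from [HM]

This section is not used in the proofs. It explains why two conventions of [HM] have to be kept.

**The cuts depend on $\vartheta$ when the exponent is $d^\star$.** By (3) and (9),
$$|\partial\lambda/\partial\omega_+|\ge|\Omega_i|^{-1}e^{-2K|\Omega_i|/h}.$$
So for a short $\Omega_i$, moving a cut shifts $\lambda$ itself by far more than $e^{-d^\star/h}$.

**There is a single well.** In [HM] this is expressed by requiring $\overline B$ to be connected. Read literally, that would allow further zeros of $V$ in $(a_-,a_+)$. In Theorem A, (H2) excludes them, since $V=V'=0$ at such a point. For Theorem B, [HM, Appendix B] uses that each exterior half-line has only one turning point.

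With a second well, the gap bound fails near $\ell_0$. Take $V\ge0$ on $[-4,4]$, vanishing there only at $x_0=0$ and at $2$. Let $V$ be symmetric about $1$ on $[-1,3]$, and at most $1$ on $[-\frac12,\frac52]$. With $\omega_\pm=\pm1$ and $\ell_0=3$, the spectral hypotheses of Theorem B hold.

For $\ell$ near $3$ and $|E|\le\eta$, the solutions vanishing at $\pm\ell$ grow in modulus until they reach $[-\frac12,\frac52]$, where (3) holds with $K=2$. By (9), their Prüfer angles at $1$ have $E$-derivative at most $e^{7/h}$ in modulus. The angle between the two solutions changes by $\pi$ between consecutive eigenvalues. So all gaps near $\lambda$ are at least $e^{-7/h}$, although $d(0,3)$ can be made as large as we like.
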